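# General draw-down identities from Wald's martingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Vu and Zhou used excursion theory to solve the two-sided exit, potential, creeping and hitting problems for a spectrally negative Lévy process whose lower barrier is a measurable function of the running maximum. We derive all their formulas from one identity that holds for every stopping time. It is obtained by stopping Wald's martingale and inverting a Laplace transform. The proof uses no excursion theory and no previously known exit formula. It also identifies exactly the degenerate barriers for which the original formulas need a correction.

## 1. The theorem

Let $X$ be a spectrally negative Lévy process, not the negative of a subordinator, started at $x$. The filtration satisfies the usual conditions. Let $\psi(v)=\log E e^{v(X_1-x)}$ be the Laplace exponent, $\sigma$ the Gaussian coefficient and $\Pi$ the Lévy measure. Put
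$$S_t=\sup_{s\le t}X_s,\qquad Y_t=S_t-X_t,\qquad T_b=\inf\{t\ge0:X_t>b\}.$$

Fix $q\ge0$. The scale function $W=W^{(q)}$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and satisfies
$$\int_0^\infty e^{-vw}W(w)\,dw=\frac1{\psi(v)-q}\qquad\text{for all large }v;$$
see [9, Ch. 8]. As in [13], we assume that $W$ is differentiable on $(0,\infty)$. Being monotone, it is then locally absolutely continuous. Write
$$W(dw)=W(0)\delta_0(dw)+W'(w)\,dw,\qquad \lambda=W'/W .$$

A *draw-down function* is a Borel function $\xi$ on $[x,\infty)$ with $\bar\xi(y):=y-\xi(y)>0$. Set
$$\tau_\xi=\inf\{t>0:X_t<\xi(S_t)\},\qquad H_\xi=\inf\{t>0:X_t=\xi(S_t)\},$$
$$Q_\xi(y)=\exp\Big(-\int_x^y\lambda(\bar\xi(z))\,dz\Big).$$

The integral may diverge. The function $Q_\xi$ is continuous, except that it may jump to zero just after $y_\xi=\inf\{y:Q_\xi(y)=0\}$. Let $J_\xi=Q_\xi(y_\xi)$ be the size of this jump, with $J_\xi=0$ if $y_\xi=\infty$. We shall see that $J_\xi=0$ whenever $\bar\xi$ is locally bounded away from zero.

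An expectation containing $e^{-q\rho}$ is always taken on $\{\rho<\infty\}$.

**Theorem.** *Let $\xi,\theta$ be draw-down functions, and let $b>x$, $v>0$ and $k\in\mathbb R$. Put*
$$\eta=\xi\vee\theta,\quad I=\{\theta<\xi\},\quad \kappa=q-\psi(v),\quad W_v(w)=e^{-vw}W(w),\quad Z_v(w)=1+\kappa\int_0^wW_v(u)\,du .$$
*If $J_\xi=J_\eta=0$, the following formulas hold.*

*Two-sided exit:*
$$E[e^{-qT_b};\,T_b<\tau_\xi]=Q_\xi(b),\tag{1}$$
$$E[e^{-q\tau_\xi+vX_{\tau_\xi}+kS_{\tau_\xi}};\,\tau_\xi<T_b]=\int_x^b e^{(v+k)y}Q_\xi(y)\,\big((\lambda-v)Z_v-\kappa W_v\big)(\bar\xi(y))\,dy.\tag{2}$$

*Potential measure, for $y\ge x$ and $0\le w\le\bar\xi(y)$:*
$$E\int_0^{\tau_\xi}e^{-qt}\mathbf 1\{S_t\in dy,\,Y_t\in dw\}\,dt=Q_\xi(y)\,dy\,\big(W(dw)-\lambda(\bar\xi(y))W(w)\,dw\big).\tag{3}$$

*Creeping, with the right side read as $0$ when $\sigma=0$:*
$$E[e^{-q\tau_\xi};\,H_\xi=\tau_\xi<T_b\wedge\tau_\theta]=\frac{\sigma^2}2\int_{[x,b]\cap I}Q_\eta(y)\,(\lambda W'-W'')(\bar\xi(y))\,dy.\tag{4}$$

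*Hitting:*
$$E[e^{-qH_\xi};\,H_\xi<T_b\wedge\tau_\theta]=\int_{[x,b]\cap I}Q_\eta(y)\,\frac{W(\bar\theta(y))\big(\lambda(\bar\xi(y))-\lambda(\bar\theta(y))\big)}{W(\bar\theta(y)-\bar\xi(y))}\,dy.\tag{5}$$

*For arbitrary $\xi$ and $\theta$, the formulas hold with the following changes and no others:*

- *if $y_\xi=b$, replace the right side of (1) by $0$;*
- *if $y_\xi<b$, add $J_\xi e^{(v+k)y_\xi}$ to the right side of (2);*
- *if $y_\eta<b\wedge y_\theta$, add $J_\eta$ to the right sides of (4) and (5).*

Formulas (1)–(5) are the three propositions in Section 3 of Li, Vu and Zhou [13]. To recover their form of (2), use $W_v'/W_v=\lambda-v$. Their potential measure is the image of (3), restricted to $y\le b$, under $(y,w)\mapsto y-w$.

The corrections do not appear in [13], but they are necessary. Take Brownian motion with $x=0$, $\xi(0)=-1$ and $\xi(y)=0$ for $y>0$. Then $\tau_\xi=0$ a.s. and $Q_\xi=0$ on $(0,\infty)$. The left side of (2) is $1$, while the integral is $0$.

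## 2. Earlier proofs and what is new

**Earlier work.** The problem goes back to Lehoczky [12] for diffusions. For Lévy processes, constant $\bar\xi$ was treated in [1, 14, 16], and general barriers were studied by Pistorius [17]. These papers use excursion theory. For constant $\xi$ or constant $\bar\xi$ there are also martingale proofs [10, 15] and an elementary approach of Ivanovs [5].

To my knowledge, the only proof of (1)–(5) for measurable $\xi$ is that of [13]. It applies the exponential and compensation formulas to the Poisson process of excursions of $Y$. It then identifies five functionals of the excursion measure by differentiating five fixed-barrier identities. For (2) it also uses a change of measure and analytic continuation.

The simplest later proof I know is that of Avram, Li and Li [2], which follows Landriault, Li and Zhang [11]. It squeezes the barrier between two constants and derives differential equations. It applies to more general Markov processes, but it assumes that $\xi$ is nondecreasing and treats only two-sided exit. It too takes the fixed-barrier identities as input.

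**What is new.** We obtain all five formulas from a single lemma, directly for measurable barriers. Wald's identity expresses the occupation measure of $(S,Y)$ in terms of the stopped law. The occupation measure vanishes beyond the barrier, and this constraint determines the stopped law.

The proof needs no local time, excursion measure, Itô formula, change of measure or analytic continuation. It assumes none of the fixed-barrier identities, not even $E[e^{-qT_b};T_b<\tau_c]=W(x-c)/W(b-c)$, which is the case $\xi\equiv c$ of (1). The description of the cases $J>0$ is also new.

Two ingredients are borrowed. Stopping a martingale at every $T_b$ to find the law of a maximum is familiar from the Azéma–Yor embedding and from Rogers [3, 18]. Reading a stopped exponential martingale as an equation between Laplace transforms is the method of Kemperman [7] and of Kella and Whitt [6].

**Facts used about $W$.** For (1), (2), (3) and (5), we use only what was stated in Section 1. For (4), we also use two standard analytic facts ([4]; [8, Lemmas 3.1 and 3.2]):

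- if $\sigma>0$, then $W(0)=0$ and $W\in C^2(0,\infty)$;
- if $W(0)=0$, then $W(h)/h\to2/\sigma^2\in(0,\infty]$ as $h\downarrow0$.

## 3. An identity for every stopping time

Since $X$ has no positive jumps, $S$ is continuous. For $b\ge x$, we have $X_{T_b}=b$ on $\{T_b<\infty\}$, and $T_b<t$ if and only if $S_t>b$.

Let $\rho$ be a stopping time. Let $\mathbf e$ be an independent exponential time of rate $q$, with $\mathbf e=\infty$ if $q=0$. Let $\pi$ be the law of $M=S_{\rho\wedge\mathbf e}$, and put
$$p(y)=P(M>y)=E[e^{-qT_y};\,T_y<\rho].$$
On $[x,\infty)\times[0,\infty)$ define
$$\mu(dy,dw)=E\int_0^\rho e^{-qt}\mathbf 1\{S_t\in dy,\,Y_t\in dw\}\,dt,\qquad \nu(dy,dw)=E[e^{-q\rho};\,S_\rho\in dy,\,Y_\rho\in dw].$$
In (6)–(8), the integrals act on the second variable only.

**Lemma.** *For every stopping time $\rho$ and every $v>0$,*
$$(\psi(v)-q)\int e^{-vw}\mu(dy,dw)=v\,p(y)\,dy-\pi(dy)+\int e^{-vw}\nu(dy,dw),\tag{6}$$
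*where the left side is read as $0$ if $\psi(v)=q$. Moreover,*
$$\mu(dy,dw)=p(y)\,dy\,W(dw)-\pi(dy)\,W(w)\,dw+\Big(\int W(w-u)\,\nu(dy,du)\Big)dw.\tag{7}$$
*Suppose also that $a$ is a positive Borel function with $Y_t\le a(S_t)$ for all $t<\rho$. Then*
$$\int W(a(y)-w)\,\nu(dy,dw)=W(a(y))\,\pi(dy)-W'(a(y))\,p(y)\,dy,\tag{8}$$
*and $W(0)\,\nu\{w=a(y)\}=0$. Thus only $w<a(y)$ contributes to the left side of (8).*

*Proof.* By stationarity and independence of increments,
$$e^{vX_t-qt}-(\psi(v)-q)\int_0^te^{vX_s-qs}\,ds$$
is a martingale. Up to time $T_b$ its first term is at most $e^{vb}$. On $\{T_b=\infty\}$ that term tends to $0$; for $q=0$, recall that a nonzero Lévy process that stays bounded above tends to $-\infty$. Stop at $\rho\wedge T_b\wedge t$ and let $t\to\infty$:
$$(\psi(v)-q)\int_{y\le b}e^{v(y-w)}\,d\mu=\int_{y\le b}e^{v(y-w)}\,d\nu+e^{vb}p(b)-e^{vx}.$$
In particular, $\mu$ is finite on compact sets. Integration by parts gives
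$$e^{vb}p(b)-e^{vx}=\int_{[x,b]}e^{vy}\big(v\,p(y)\,dy-\pi(dy)\big).$$
Since $b\ge x$ is arbitrary, we have an identity between measures in $y$. Cancelling $e^{vy}$ gives (6).

Now integrate (6) over a bounded Borel set of levels $y$ and divide by $\psi(v)-q$. For large $v$, the functions $v/(\psi(v)-q)$ and $1/(\psi(v)-q)$ are the Laplace transforms of $W(dw)$ and $W(w)\,dw$. Uniqueness of Laplace transforms gives (7) on bounded rectangles, and hence as an identity of measures.

For (8), let $B$ be a bounded Borel set on which
$$a(y)\qquad\text{and}\qquad\sup_{0<|h|<1}\frac{|W(a(y)+h)-W(a(y))|}{|h|}$$
are bounded. Countably many such sets cover $[x,\infty)$, so it suffices to consider these. Put $F(h)=\mu\{y\in B,\ w\le a(y)+h\}$ and $V(w)=\int_{-\infty}^wW(u)\,du$. By (7),
$$F(h)=\int_BW(a(y)+h)\,p(y)\,dy-\int_BV(a(y)+h)\,\pi(dy)+\int_{y\in B}V(a(y)+h-w)\,\nu(dy,dw).$$
By dominated convergence, we may take one-sided derivatives at $h=0$ under the integrals.

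The hypothesis says that $F$ is constant for $h\ge0$. So $F'(0+)=0$, which is (8) integrated over $B$.

Finally, $V$ is differentiable except at $0$, where its slope jumps by $W(0)$. Since $F$ is nondecreasing,
$$0\le F'(0-)=F'(0+)-W(0)\,\nu\{y\in B,\ w=a(y)\}.$$
This proves the last assertion. ∎

## 4. Two-sided exit and the potential measure

Write $g=\bar\xi$, $Q=Q_\xi$ and $\tau=\tau_\xi$. For later use we treat
$$\tau^*=\inf\{t>0:Y_t\ge g(S_t)\}\le\tau$$
at the same time. Let $\rho$ be either $\tau$ or $\tau^*$. Then $Y_t\le g(S_t)$ for $t<\rho$, and on $\{\rho<\infty\}$ there are two possibilities.

- $S$ is constant just after $\rho$. Then $Y_\rho\ge g(S_\rho)$ by right-continuity.
- $S$ increases immediately after $\rho$. Then $Y_\rho=0$ and $\rho=T_{S_\rho}$. This is impossible if $g$ is locally bounded away from zero.

So (8) with $a=g$, divided by $W(g(y))$, reads
$$\pi(dy)=\lambda(g(y))\,p(y)\,dy+\nu(dy,\{0\}).\tag{9}$$

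**Proof of (1).** If $\inf g>0$, the last term in (9) vanishes. Then $p$ is absolutely continuous, $p(x)=1$ and $p'=-\lambda(g)p$ a.e. Integrating $(\log p)'$ up to the first zero of $p$, if there is one, gives $p=Q$.

For general $g$, let $g_n=g$ on $\{g>1/n\}$ and $g_n=1$ elsewhere. Then $g_n\downarrow g$, and for each $y$ we have $g_n(y)=g(y)$ eventually. Hence the corresponding stopping times and maxima satisfy $\rho_n\downarrow\rho$ and $M_n\downarrow M$. Also
$$\int_x^y\lambda(g_n)\,dz=\int_x^y\lambda(g)\mathbf 1_{\{g>1/n\}}\,dz+\lambda(1)\int_x^y\mathbf 1_{\{g\le1/n\}}\,dz\ \longrightarrow\ \int_x^y\lambda(g)\,dz .$$
Therefore $P(M\ge y)=\lim_nP(M_n\ge y)=Q(y)$. Comparing with (9), we get
$$p(y)=Q(y+),\qquad \nu(dy,\{0\})=J_\xi\,\delta_{y_\xi}(dy).\tag{10}$$
The first identity is (1), with its correction. The second shows that $J_\xi=0$ if $g$ is locally bounded away from zero. ∎

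**Proof of (3).** For $w<g(y)$, only $u=0$ contributes to the last term of (7). Substituting (9) and (10) in (7) therefore gives, on $\{w\le g(y)\}$,
$$\mu(dy,dw)=Q(y)\,dy\,\big(W(dw)-\lambda(g(y))W(w)\,dw\big).\qquad∎$$

**Proof of (2).** Substitute (3) and (9) in (6). Writing $g$ for $g(y)$ and $\lambda$ for $\lambda(g(y))$, we get
$$\int_{w>0}e^{-vw}\nu(dy,dw)=Q(y)\Big(\lambda-v-\kappa\int_{[0,g]}e^{-vw}\big(W(dw)-\lambda W(w)\,dw\big)\Big)dy.$$
By parts, the inner integral equals $W_v(g)+(v-\lambda)\int_0^gW_v(w)\,dw$. So the large bracket equals $(\lambda-v)Z_v(g)-\kappa W_v(g)$.

On $\{Y_\tau>0\}$, the event $\tau<T_b$ is the event $S_\tau\le b$. Multiplying by $e^{(v+k)y}$ and integrating over $[x,b]$ gives the right side of (2).

On $\{Y_\tau=0\}$ we have $\tau=T_{y_\xi}$ a.s., by (10). This event contributes $J_\xi e^{(v+k)y_\xi}\mathbf 1_{\{y_\xi<b\}}$. ∎

We record two consequences:
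$$\tau^*=\tau\ \text{ a.s.},\qquad\qquad Y_\tau=0\iff S_\tau=y_\xi\quad\text{a.s. on }\{\tau<\infty\}.\tag{11}$$
The first holds because $\tau^*\le\tau$ and the two times have the same locally finite occupation measure $\mu$. The second follows from (10), since $\nu(\{y_\xi\}\times[0,\infty))\le\pi\{y_\xi\}=J_\xi$ when $y_\xi<\infty$.

## 5. Creeping over one barrier

Keep the notation of Section 4, with $\rho=\tau$. We show that
$$E[e^{-q\tau};\,Y_\tau=g(S_\tau),\,S_\tau\in dy]=\frac{\sigma^2}2\,Q(y)\,(\lambda W'-W'')(g(y))\,dy.\tag{12}$$

If $W(0)>0$, then $\sigma=0$, and the left side vanishes by the last assertion of the Lemma. So assume $W(0)=0$. For $h>0$, formula (8) with $a=g+h$, together with (9), gives
$$E\Big[e^{-q\tau}\frac{W(g(S_\tau)+h-Y_\tau)}{W(h)};\,Y_\tau>0,\,S_\tau\in B\Big]=\int_BQ(y)\,\frac{\lambda(g(y))W(g(y)+h)-W'(g(y)+h)}{W(h)}\,dy.\tag{13}$$
On $\{Y_\tau>0\}$, the ratio on the left lies in $[0,1]$ and tends to $\mathbf 1\{Y_\tau=g(S_\tau)\}$ as $h\downarrow0$.

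**Case $\sigma>0$.** It suffices to take $B$ bounded, with $g(B)$ inside a compact subset of $(0,\infty)$. The numerator on the right of (13) is $C^1$ in $h$ and vanishes at $h=0$. Since $W(h)\sim2h/\sigma^2$, bounded convergence gives (12).

**Case $\sigma=0$.** We must show that $P(Y_\tau=g(S_\tau))=0$.

First let $\xi\equiv c<x$, so that $Q(y)=W(x-c)/W(y-c)$. For $B=[x,b]$, the right side of (13) integrates to
$$\frac{W(x-c+h)-Q(b)\,W(b-c+h)}{W(h)}.$$
The numerator vanishes at $h=0$ and is $O(h)$, while $W(h)/h\to\infty$. So $X$ does not creep over a constant level below its starting point.

Now let $\xi$ be general. By (3), $\mu\{w=0\}=0$. The jumps of $X$ form a Poisson point process with intensity $dt\,\Pi(du)$, so for every $\varepsilon>0$,
$$E\sum_{0<t\le\tau}e^{-qt}\mathbf 1\{Y_{t-}=0,\ \Delta X_t<-\varepsilon\}=\Pi(-\infty,-\varepsilon)\,\mu\{w=0\}=0.$$
Hence, a.s. on $\{Y_\tau=g(S_\tau)\}$, both $Y_{\tau-}$ and $Y_\tau$ are positive, and $S$ is constant in a neighbourhood of $\tau$. Take a rational $t<\tau$ in that neighbourhood. Then $X_t>\xi(S_t)$, because $\tau=\tau^*$, and the process $X_{t+\cdot}$ creeps over the constant level $\xi(S_t)$. By the Markov property, this has probability zero for each rational $t$. This proves (12). ∎

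## 6. Two barriers: proof of (4) and (5)

Apply Sections 4 and 5 to $\eta=\xi\vee\theta$. Thus $\tau=\tau_\eta=\tau_\xi\wedge\tau_\theta$. Put $\rho=H_\xi\wedge\tau_\theta$.

**The times $\rho$ and $\tau$ have the same $\pi$ and $p$.** By (11), $\rho\ge\tau^*=\tau$ a.s. Suppose that $X_t<\eta(S_t)$. Either $X_t<\theta(S_t)$, and then $\rho\le t$, or $X_t<\xi(S_t)$, and then $X$ must hit $\xi(S_t)$ before $S$ can increase. In both cases $S_\rho\le S_t$. Taking the infimum over such $t$ gives $S_\rho\le S_\tau$. So $S$ is constant on $[\tau,\rho]$, which proves the claim.

**The event $\{Y_\tau>0\}$.** Let $y=S_\tau$. By (11), this event is a.s. the same as $\{y\ne y_\eta\}$.

If $y\notin I$, then $\eta(y)=\theta(y)$. Since $S$ is constant just after $\tau$, we get $\tau_\theta=\tau\le H_\xi$. So neither of the events in (4) and (5) occurs.

If $y\in I$, then $X_\tau\le\xi(y)$. As there are no positive jumps, also $X_\rho\le\xi(y)<y$ when $\rho<\infty$. So $S$ is constant just after $\rho$, and $\rho<T_b$ exactly when $y\le b$. By right-continuity, one of the following holds:

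- $H_\xi<\tau_\theta$ and $Y_\rho=\bar\xi(y)<\bar\theta(y)$;
- $\rho=\tau_\theta$ and $Y_\rho\ge\bar\theta(y)$.

In particular, $H_\xi=\tau_\xi<\tau_\theta$ holds exactly when $Y_\tau=\bar\xi(y)$. Integrating (12) for $\eta$ over $[x,b]\cap I$ gives the right side of (4).

For (5), apply (8) to $\rho$ with $a=\bar\theta$. Only the first alternative contributes. By (9) and (10), for $y\in I\setminus\{y_\eta\}$,
$$W(\bar\theta(y)-\bar\xi(y))\,E[e^{-qH_\xi};\,H_\xi<\tau_\theta,\,S_{H_\xi}\in dy]=Q_\eta(y)\big(W(\bar\theta(y))\,\lambda(\bar\xi(y))-W'(\bar\theta(y))\big)\,dy.$$
Dividing by the first factor and integrating over $[x,b]\cap I$ gives the right side of (5).

**The event $\{Y_\tau=0\}$.** By (10), this event has discounted mass $J_\eta$, so the proof is complete if $J_\eta=0$.

On this event $\tau=T_{y_\eta}$, and $S$ increases immediately after $\tau$. Hence $\rho=\tau$, and the events in (4) and (5) both reduce to $\{T_{y_\eta}<T_b\wedge\tau_\theta\}$.

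If $y_\theta\le y_\eta$, then $P(T_{y_\eta}<\tau_\theta)=0$, by (10) applied to $\theta$. If $y_\theta>y_\eta$, then $\tau_\theta>\tau$ a.s. on our event, because (11) for $\theta$ allows $Y_{\tau_\theta}=0$ only at the level $y_\theta$.

So this event contributes $J_\eta\mathbf 1_{\{y_\eta<b\wedge y_\theta\}}$ to both (4) and (5). This completes the proof of the Theorem. ∎
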